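\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title{A Short Proof of Bose-Einstein Condensation\\ in a Dilute, Trapped Gas at Positive Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Deuchert, Seiringer and Yngvason on the harmonically trapped Bose gas in the Gross-Pitaevskii (GP) limit, at temperatures up to any fixed multiple of the critical one. The theorem determines the free energy to the order of the GP energy, and the one-particle density matrix of every approximate Gibbs state to leading order. As in the original, the repulsive interaction may have a hard core and infinite range.

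No earlier result on interacting many-body systems is used. In particular, the ground state theorems on which the original proof rests are replaced by an elementary one-body estimate.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Background and summary}

The leading term in the ground state energy of a dilute Bose gas was established by Dyson \cite{Dyson} and by Lieb and Yngvason \cite{LY}. For a trapped gas, Lieb, Seiringer and Yngvason \cite{LSY} derived the Gross-Pitaevskii (GP) energy, and Lieb and Seiringer \cite{LS02} proved Bose-Einstein condensation (BEC) into the GP minimizer. Approximate ground states are treated in \cite{LS06,NRS}, and shorter proofs of BEC for integrable potentials in a box can be found in \cite{BBCO,CLN}.

Deuchert, Seiringer and Yngvason \cite{DSY} extended the results for the trapped gas to temperatures of the order of the critical temperature. They showed that the interaction changes the shape and the energy of the condensate, while to leading order it affects neither the number of condensed particles nor the thermal cloud. Their proof takes the ground state theorems as an input. The homogeneous gas was later treated in \cite{DS}, where one step of \cite{DSY}, the passage from relative entropies to density matrices, is also shortened. Another approach to that step appears in \cite{LNR}. For more recent upper bounds on the free energy of the homogeneous gas see \cite{CD,BBCD}. We are not aware of a second complete proof of the theorem in \cite{DSY}.

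In this paper we prove that theorem under its original hypotheses. We rely only on the basic properties of the GP minimizer and on the textbook inequalities listed in Section~\ref{sec:tools}. Section~\ref{sec:strategy} explains where the simplifications come from and which ideas are borrowed.

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with a constant $C$ that does not depend on $N$. The open ball of radius $R$ about the origin is $B(R)$. For operators, $\|\cdot\|$ is the operator norm and $\|\cdot\|_1$ the trace norm. For functions, $\|\cdot\|_p$ is the $L^p$-norm and $\|\cdot\|=\|\cdot\|_2$. Expectations of unbounded operators are meant in the sense of quadratic forms.

\subsection{The model}

Let $v:\R^3\to[0,\infty]$ be radial, measurable and integrable outside some ball. On $L^2_{\rm sym}(\R^{3N})$ we consider
\begin{equation}
H_N=\sum_{i=1}^N h_i+V,\qquad h=-\Delta+\tfrac14\omega^2x^2-\tfrac32\omega,\qquad V=\sum_{i<j}v_N(x_i-x_j),
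\end{equation}
with $v_N(x)=\omega N^2v(\omega^{1/2}Nx)$. The operator $H_N$ is defined by its quadratic form. If the form domain is not dense, as happens for hard cores, $e^{-\beta H_N}$ is set to zero on its orthogonal complement. The scattering length $a$ of $v$ is given by
\begin{equation}\label{eq:scat}
8\pi a=\inf\Big\{\int_{\R^3}\big(2|\nabla f|^2+v|f|^2\big)\ :\ f\in H^1_{\rm loc}(\R^3),\ \lim_{|x|\to\infty}f(x)=1\Big\},
\end{equation}
and that of $v_N$ is $a_N=a\,\omega^{-1/2}N^{-1}$. The infimum may be restricted to radial $f$ with $0\le f\le1$ that equal $1$ outside some ball. To see this, replace $f$ first by its spherical average and then by $\min\{1,(1+\delta)|f|\}$ with $\delta>0$ small.

\subsection{The Gross-Pitaevskii energy functional}

For $M>0$ and $g\ge0$ let
\begin{equation}
E^{\GP}(M,g,\omega)=\min_{\|\phi\|^2=M}\Big\{\langle\phi,h\phi\rangle+4\pi g\int_{\R^3}|\phi|^4\Big\}.
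\end{equation}
Up to a phase there is exactly one minimizer $\phi^{\GP}_{M,g}$. It can be chosen strictly positive, and it is an eigenfunction of $h+8\pi g(\phi^{\GP}_{M,g})^2$, see \cite[Appendix~A]{LSY}. We have $E^{\GP}(M,g,\omega)=ME^{\GP}(1,Mg,\omega)$ and $\phi^{\GP}_{M,g}=M^{1/2}\phi^{\GP}_{1,Mg}$.

For bounded $g$ the functions $\phi^{\GP}_{1,g}$ are bounded in the form domain of $h$, which embeds compactly into $L^2\cap L^4$. Together with uniqueness, this shows that $E^{\GP}(1,g,\omega)$ and $\phi^{\GP}_{1,g}\in L^2$ depend continuously on $g\ge0$.

\subsection{Gibbs state and free energy}

Let $T=1/\beta$. By a \emph{state} we mean an operator $\Gamma\ge0$ on $L^2_{\rm sym}(\R^{3N})$ with $\tr\Gamma=1$ and finite energy. Its one-particle density matrix $\gamma$ is normalized by $\tr\gamma=N$, and its entropy is $S(\Gamma)=-\tr[\Gamma\ln\Gamma]$. The functional $\mathcal F(\Gamma)=\tr[H_N\Gamma]-TS(\Gamma)$ is minimized by the Gibbs state, and its minimum is the free energy
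\begin{equation}
F=-T\ln\tr e^{-\beta H_N}.
\end{equation}
For the canonical ideal gas ($v=0$) we denote the free energy by $F_0$ and the one-particle density matrix of the Gibbs state by $\gamma_0$. With the normalized ground state $\varphi_0$ of $h$ we define
\begin{equation}
N_0=\langle\varphi_0,\gamma_0\varphi_0\rangle,\qquad \gamma_{\rm th}=\gamma_0-N_0\proj{\varphi_0}.
\end{equation}
We recall, only in order to interpret the theorem, that $N_0/N=[1-(T/T_c)^3]_++o(1)$ with $T_c=\omega(N/\zeta(3))^{1/3}$.

\subsection{The main theorem}

\begin{theorem}[Deuchert, Seiringer, Yngvason]\label{thm:main}
Let $v:\R^3\to[0,\infty]$ be radial, measurable and integrable outside some ball. If $N\to\infty$ with $(\beta\omega)^{-3}\lesssim N$, then
\begin{equation}\label{eq:main1}
F=F_0+E^{\GP}(N_0,a_N,\omega)+o(\omega N).
\end{equation}
If $\Gamma=\Gamma_N$ is any sequence of states such that
\begin{equation}\label{eq:approx}
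\mathcal F(\Gamma)=F_0+E^{\GP}(N_0,a_N,\omega)+o(\omega N),
\end{equation}
then its one-particle density matrices satisfy
\begin{align}
\big\|\gamma-\gamma_{\rm th}-\proj{\phi^{\GP}_{N_0,a_N}}\big\|_1&=o(N),\label{eq:main2}\\
\big\|\gamma-\proj{\phi^{\GP}_{N_0,a_N}}\big\|&=o(N).\label{eq:main3}
\end{align}
\end{theorem}

By \eqref{eq:main3}, the GP minimizer is occupied by $N_0+o(N)$ particles and every function orthogonal to it by $o(N)$ particles. To leading order, the transition temperature and the condensate fraction are therefore those of the ideal gas.

\subsection{Remarks}

\textbf{1.} The sequence of temperatures is arbitrary as long as $T/T_c$ stays bounded. The convergence is thus uniform in this range, including $T\to0$.

\medskip\noindent
\textbf{2.} The uniformity in the scattering length noted in \cite{DSY} also follows. Suppose that $v=a^{-2}\tilde v(\cdot/a)$, where $\tilde v$ is fixed and $a\in(0,d]$ depends on $N$. One passes to a subsequence along which $a$ converges, uses the limit of $a$ in \eqref{eq:uW}, and takes $f=\tilde f(\cdot/a)$ with a fixed $\tilde f$ in \eqref{eq:G}. Nothing else changes.

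\subsection{Supplementary 1: Standard inequalities}\label{sec:tools}

Besides the Gibbs variational principle, the min-max principle and the inequalities of Jensen, Sobolev and Poincar\'e, we use the following facts; see \cite{LL,SimonF,SimonT,CFKS}.
\begin{itemize}
\item \emph{Ky Fan's principle.} The sum of the $J$ lowest eigenvalues of a self-adjoint operator is at most the sum of its expectations in any $J$ orthonormal vectors.
\item \emph{The heat kernel bound.} Let $U\ge0$ be continuous. On $\R^3$, or on a ball with Dirichlet boundary conditions, the kernel of $e^{-t(-\Delta+U)}$ is at most $(4\pi t)^{-3/2}$.
\item \emph{The Golden-Thompson inequality.} If $A$ and $B$ are self-adjoint, $A$ is bounded and $e^{-B}$ is trace class, then $\tr e^{A-B}\le\tr[e^{A}e^{-B}]$.
\item \emph{The IMS formula.} If $\chi,\chi'$ are real Lipschitz functions with $\chi^2+\chi'^2=1$, then $h=\chi h\chi+\chi'h\chi'-|\nabla\chi|^2-|\nabla\chi'|^2$.
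\end{itemize}

\subsection{Supplementary 2: The mean-field operator}

By scaling we may set $\omega=1$, so that $T\lesssim N^{1/3}$. It suffices to prove that every subsequence has a further subsequence along which the claims hold. We may therefore assume that $N_0/N\to s\in[0,1]$. Define the $N$-independent objects
\begin{equation}\label{eq:uW}
u=\phi^{\GP}_{1,as},\qquad W=8\pi as\,u^2,\qquad c=4\pi as^2\int u^4=\tfrac12 s\langle u,Wu\rangle,\qquad q=1-\proj u .
\end{equation}
Since $u^3\in L^2$, the equation for $u$ shows that $u$ lies in the domain of $h$, and hence in $H^2(\R^3)$. In particular, $u$ and $W$ are bounded and uniformly continuous.

Let $e_j$ and $\lambda_j$, $j\ge0$, be the eigenvalues of $h$ and of $h+W$, in increasing order and with multiplicity. Let $\varphi_j$ and $u_j$ be corresponding real orthonormal eigenfunctions. Then $e_0=0$, $e_1=1$ and $e_j\le\lambda_j\le e_j+\|W\|_\infty$. Being positive, $u=u_0$ is the nondegenerate ground state of $h+W$. With $\lambda=\lambda_0\ge0$ and $\kappa=\lambda_1-\lambda_0>0$ we thus have
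\begin{equation}\label{eq:gap}
h+W\ge\lambda+\kappa q .
\end{equation}
The identity $sE^{\GP}(1,as,1)=\lambda s-c$ and continuity in the coupling constant give
\begin{equation}\label{eq:GPlimit}
E^{\GP}(N_0,a_N,1)=(\lambda s-c)N+o(N),\qquad \big\|\proj{\phi^{\GP}_{N_0,a_N}}-N_0\proj u\big\|_1=o(N).
\end{equation}

\subsection{The proof strategy}\label{sec:strategy}

For the upper bound in Section~\ref{sec:upper} we fill the orbitals $u_j$ with the occupation numbers of the ideal gas and multiply by a single correlation factor. A similar ansatz, with plane waves and a Jastrow product, is used for the homogeneous gas in \cite{DS}. Our factor is a variant of Dyson's nearest neighbor function \cite{Dyson}. It is a minimum over pairs, so no three-body terms arise. We apply Jensen's inequality directly to the partition function, so the norms of the trial functions matter only on average. This removes the spatial decomposition, the energy cut-off, the comparison of boundary conditions and chemical potentials, and the entropy estimate in the upper bound of \cite{DSY}. From that paper we keep the use of the heat kernel to bound the thermal density.

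The lower bound in Section~\ref{sec:lower} has three steps.
\begin{enumerate}
\item The excess free energy over the ideal gas controls the one-body energy in a large ball. Here we follow \cite{DSY} in using the separation of length scales and in giving up a little kinetic energy to control the entropy.
\item This energy and the interaction are bounded below by a mean-field energy. We regard one particle as moving among fixed small obstacles, as in homogenization theory \cite{CM}, and prove a version of Dyson's lemma \cite{Dyson,LY}. Like the arguments in \cite{LS02,LSS}, it leaves the low-energy part of $h$ intact. The resulting soft potential is so low that it can be smeared out by a one-body estimate, and Onsager's positivity argument \cite{Onsager} then applies. This replaces the ground state theorems, as well as the analysis of the fluctuating particle number in the ball.
\item The thermal cloud is identified by perturbing $h$ in the variational principle. This Feynman-Hellmann argument is taken from the proof of \cite[Theorem~6.1]{LNR}. We carry it out with the Golden-Thompson inequality, and it replaces the coercivity estimates for the relative entropy in \cite{DSY,DS}.
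\end{enumerate}

Section~\ref{sec:dm} assembles the density matrix, treating the off-diagonal part as in \cite{DSY}. The facts we need about the ideal gas are proved in Appendix~\ref{sec:ideal}.

\section{Proof of the upper bound}\label{sec:upper}

\subsection{The variational ansatz}

Let $n=(n_0,n_1,\dots)$ run over the sequences of nonnegative integers with sum $N$. The ideal gas assigns to $n$ the probability
\begin{equation}\label{eq:pn}
p_n=\exp\Big(\beta F_0-\beta\sum_j n_je_j\Big),
\end{equation}
and we write $\E$ for the corresponding average. Let $\Psi_n$ be the normalized symmetrized product with $n_j$ particles in the orbital $u_j$. These real functions form an orthonormal basis of eigenfunctions of $\sum_i(h+W)_i$, with eigenvalues $\sum_jn_j\lambda_j$.

Fix $\delta>0$. Choose a radial $f$ with $0\le f\le1$, equal to $1$ outside some ball, for which the integral in \eqref{eq:scat} is at most $8\pi a+\delta$. Our trial functions are $G\Psi_n$, where
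\begin{equation}\label{eq:G}
G(x_1,\dots,x_N)=\min_{i<j}f\big(N(x_i-x_j)\big).
\end{equation}
Almost everywhere, $\nabla G$ is the gradient of one of the functions attaining the minimum. Therefore
\begin{equation}\label{eq:Gbounds}
|\nabla G|^2+VG^2\le\sum_{i<j}\xi_1(x_i-x_j),\qquad 1-G^2\le\sum_{i<j}\xi_2(x_i-x_j),
\end{equation}
with $\xi_1(x)=N^2(2|\nabla f|^2+vf^2)(Nx)$ and $\xi_2(x)=1-f(Nx)^2$. Note that
\begin{equation}\label{eq:xi}
\|\xi_1\|_1\le(8\pi a+\delta)N^{-1},\qquad \|\xi_2\|_1=\|1-f^2\|_1\,N^{-3}.
\end{equation}

\subsection{Preparatory lemmas}

Let $b_j=(e^{\beta\max\{e_j,1\}}-1)^{-1}$ for $j\ge0$. By Lemma~\ref{lem:ideal}, $\E[n_j]\le b_j$ for $j\ge1$. The first lemma says that the thermal cloud has low density, and that it is hardly affected by $W$.

\begin{lemma}\label{lem:density}
We have $\big\|\sum_jb_ju_j^2\big\|_\infty\lesssim T^{3/2}$ and $\sum_jb_j(\lambda_j-e_j)\lesssim T^{3/2}$.
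\end{lemma}

\begin{proof}
There is a constant $C$ with $\lambda_j+\frac32\le C\max\{e_j,1\}$ for all $j$. Hence
\[
b_j\le\sum_{m\ge1}e^{-m\beta(\lambda_j+3/2)/C}.
\]
The heat kernel bound for $h+W+\frac32$ gives $\sum_jb_ju_j^2\le\sum_{m\ge1}(4\pi m\beta/C)^{-3/2}\lesssim T^{3/2}$. In the same way $\sum_jb_j\varphi_j^2\lesssim T^{3/2}$.

By Ky Fan's principle, $\sum_{j\le J}(\lambda_j-e_j)\le\sum_{j\le J}\langle\varphi_j,W\varphi_j\rangle$. We multiply by $b_J-b_{J+1}\ge0$ and sum over $J$. This yields
\[
\sum_jb_j(\lambda_j-e_j)\le\int W\sum_jb_j\varphi_j^2\lesssim T^{3/2}\|W\|_1. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
For every even function $0\le\xi\in L^1(\R^3)$,
\begin{equation}
\E\int\Psi_n^2\sum_{i<j}\xi(x_i-x_j)\le N^2\|\xi\|_1\Big(\frac{s^2}2\int u^4+o(1)\Big),
\end{equation}
where $o(1)$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
Let $I_{ij}=\iint\xi(x-y)u_i(x)^2u_j(y)^2\,dx\,dy$. By the Cauchy-Schwarz inequality, each exchange term is at most the corresponding direct term. Thus
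\[
\int\Psi_n^2\sum_{i<j}\xi(x_i-x_j)\le\frac12\sum_jn_j(n_j-1)I_{jj}+2\sum_{i<j}n_in_jI_{ij}.
\]
By \eqref{eq:moments}, the average of the right-hand side is at most
\[
\frac12\E[n_0^2]\,I_{00}+2\sum_{i\ge0}\sum_{j\ge1}\E[n_i]\,b_jI_{ij}
\le\|\xi\|_1\Big(\frac12\E[n_0^2]\int u^4+2N\Big\|\sum_jb_ju_j^2\Big\|_\infty\Big).
\]
We have $\E[n_0^2]=s^2N^2+o(N^2)$ by \eqref{eq:var}, and the last term in the bracket is $O(N^{3/2})$ by Lemma~\ref{lem:density}.
\end{proof}

\subsection{The final estimate for the upper bound}

Since all $p_n$ are positive, \eqref{eq:Gbounds} and Lemma~\ref{lem:pairs} show that each $G\Psi_n$ lies in the form domain of $H_N$. They also show that $m_n=\|G\Psi_n\|^2\le1$ has average
\begin{equation}\label{eq:m}
m:=\E[m_n]=1-O(N^{-1}).
\end{equation}
Define $X_n=\langle G\Psi_n,H_NG\Psi_n\rangle-m_n\sum_jn_je_j$. We use the eigenvalue equation for $\Psi_n$ and the identity $|\nabla(G\Psi_n)|^2=\nabla(G^2\Psi_n)\cdot\nabla\Psi_n+|\nabla G|^2\Psi_n^2$ to write
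\[
X_n=m_n\sum_jn_j(\lambda_j-e_j)+\int\big(|\nabla G|^2+VG^2\big)\Psi_n^2-\int\sum_iW(x_i)\,G^2\Psi_n^2 .
\]
By Lemma~\ref{lem:density}, the average of the first term is at most $\lambda N_0+O(N^{1/2})$. By \eqref{eq:Gbounds}, \eqref{eq:xi} and Lemma~\ref{lem:pairs}, that of the second is at most $(c+C\delta)N+o(N)$, with $C$ independent of $\delta$. The last integral is at least $n_0\langle u,Wu\rangle-N\|W\|_\infty(1-m_n)$, whose average is $2cN+o(N)$. Hence
\begin{equation}\label{eq:X}
\E[X_n]\le(\lambda s-c+C\delta)N+o(N).
\end{equation}

Now we use $0\le G\le1$ and apply Jensen's inequality twice, first to the spectral measure of $H_N$ in the normalized vector $G\Psi_n/\sqrt{m_n}$ and then to the probabilities $p_nm_n/m$:
\[
e^{-\beta F}\ge\sum_n\langle G\Psi_n,e^{-\beta H_N}G\Psi_n\rangle
\ge e^{-\beta F_0}\sum_np_nm_ne^{-\beta X_n/m_n}
\ge e^{-\beta F_0}\,m\,e^{-\beta\E[X_n]/m}.
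\]
Terms with $m_n=0$ have $X_n=0$ and are omitted. Thus $F\le F_0-T\ln m+\E[X_n]/m$. We insert \eqref{eq:m} and \eqref{eq:X}, and let $\delta\to0$ after $N\to\infty$. The result is
\begin{equation}\label{eq:upper}
F\le F_0+(\lambda s-c)N+o(N).
\end{equation}

\section{Proof of the lower bound}\label{sec:lower}

In this section $\Gamma$ is any sequence of states with $\mathcal F(\Gamma)-F_0\lesssim N$. By \eqref{eq:upper}, the Gibbs states are an example. We write
\begin{equation}\label{eq:D}
\mathcal F(\Gamma)-F_0=D+\tr[V\Gamma],\qquad D=\tr[h\gamma]-TS(\Gamma)-F_0 .
\end{equation}
Since $V\ge0$, we have $0\le D\lesssim N$.

Let $k>0$ be a one-body operator for which $e^{-\beta k}$ is trace class. The Gibbs variational principle on Fock space states that
\begin{equation}\label{eq:Gibbs}
\tr[k\gamma]-TS(\Gamma)\ge\Omega(k):=T\tr\ln(1-e^{-\beta k})=-\sum_{t\in\beta\mathbb N}\frac1t\tr e^{-tk},
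\end{equation}
where $\mathbb N=\{1,2,\dots\}$. This holds for bosonic states over any one-particle Hilbert space. With the chemical potential $\mu<0$ from Lemma~\ref{lem:ideal}, it is almost an equality for $k=h-\mu$:
\begin{equation}\label{eq:almost}
\tr[(h-\mu)\gamma]-TS(\Gamma)\le\Omega(h-\mu)+D+O(T\ln N).
\end{equation}
We will compare \eqref{eq:almost} with \eqref{eq:Gibbs} for two other choices of $k$. Throughout we use the parameters
\begin{equation}
R=N^{1/48},\qquad \ell=N^{-1/4},\qquad r=N^{-3/8}.
\end{equation}

\subsection{The condensate}

Choose smooth functions $0\le\chi,\chi'\le1$ with $\chi^2+\chi'^2=1$ and $|\nabla\chi|+|\nabla\chi'|\lesssim R^{-1}$, such that $\chi$ equals $1$ on $B(R)$ and is supported in $B(2R)$. Let $K=\tr[\chi h\chi\gamma]$.

\begin{lemma}\label{lem:local}
We have $K\le D+o(N)$. In particular, $K\lesssim N$.
\end{lemma}

\begin{proof}
The map $J\psi=(\chi\psi,\chi'\psi)$ is an isometry from $L^2(\R^3)$ into $L^2(B(2R))\oplus L^2(\R^3)$. On the latter space let $k=(-\epsilon\Delta^{\rm D})\oplus(h-\mu)$, where $\epsilon=R^{-2}$ and $\Delta^{\rm D}$ is the Dirichlet Laplacian. The IMS formula, $\mu<0$ and $h\ge-\Delta-\frac32$ give
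\[
h-\mu\ge(1-\epsilon)\chi h\chi+J^*kJ-C\epsilon .
\]
The state $J^{\otimes N}\Gamma(J^*)^{\otimes N}$ has entropy $S(\Gamma)$ and one-particle density matrix $J\gamma J^*$. We apply \eqref{eq:Gibbs} to it and obtain
\[
\tr[(h-\mu)\gamma]-TS(\Gamma)\ge(1-\epsilon)K+\Omega(-\epsilon\Delta^{\rm D})+\Omega(h-\mu)-C\epsilon N .
\]
By the heat kernel bound, $-\Omega(-\epsilon\Delta^{\rm D})\lesssim R^3\epsilon^{-3/2}T^{5/2}\lesssim N^{23/24}$. Comparison with \eqref{eq:almost} yields $(1-\epsilon)K\le D+O(N^{23/24})$, and the claim follows because $D\lesssim N$.
\end{proof}

Next we consider one particle among fixed, well separated scatterers. Let $\eta_r$ be the indicator function of $B(r)$ divided by its volume, and similarly for $\eta_\ell$. Define
\begin{equation}
w=\eta_r*\eta_r*\eta_\ell*\eta_\ell,\qquad a'=\Big[a-\frac1{8\pi}\int_{|x|>Nr}v\Big]_+ .
\end{equation}
Then $w$ is a continuous, even probability density that vanishes outside $B(4\ell)$. Its Fourier transform is nonnegative, and $w(0)\lesssim\ell^{-3}=o(N)$. Moreover $a'\le a$, and $a'\to a$ because $Nr\to\infty$.

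\begin{lemma}\label{lem:dyson}
Let $y_j\in\R^3$ be finitely many points with mutual distances at least $2r$. If $\psi\in H^1(\R^3)$ vanishes outside $B(2R)$, then
\begin{multline}\label{eq:dyson}
\Big\langle\psi,\Big(h+\frac12\sum_jv_N(\cdot-y_j)\Big)\psi\Big\rangle\\
\ge\Big\langle\psi,\Big(\lambda+\kappa q-W+\frac{4\pi a'}N\sum_jw(\cdot-y_j)\Big)\psi\Big\rangle-CN^{-1/8}\|\psi\|_{H^1}^2,
\end{multline}
with $C$ independent of $\psi$ and of the points.
\end{lemma}

\begin{proof}
The balls $B_j=y_j+B(r)$ are disjoint. On $B_j$ write $\psi=\psi_j+\psi_j^\perp$, where $\psi_j$ is the average of $\psi$ over rotations about $y_j$. Let $\alpha_j$ be the constant value of $\psi_j$ on $\partial B_j$. Define
\[
\tilde\psi=\alpha_j+\psi_j^\perp\ \text{ on }B_j,\qquad \tilde\psi=\psi\ \text{ outside the balls}.
\]
Since $\psi_j-\alpha_j\in H^1_0(B_j)$, we have $\tilde\psi\in H^1(\R^3)$, and $\tilde\psi$ vanishes outside $B(4R)$. The functions $\psi_j-\alpha_j$ and $\psi_j^\perp$ are orthogonal in $L^2(B_j)$, and so are their gradients. The first vanishes on $\partial B_j$ and the second has mean zero. Poincar\'e's inequality applies to both and gives
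\begin{equation}\label{eq:poincare}
\|\psi-\tilde\psi\|^2\le\sum_j\int_{B_j}|\psi-\alpha_j|^2\lesssim r^2\|\nabla\psi\|^2 .
\end{equation}
We extend $\psi_j$ by the constant $\alpha_j$ outside $B_j$, rescale, and use \eqref{eq:scat}. This shows that
\[
\int_{B_j}\Big(|\nabla\psi_j|^2+\frac12v_N(\cdot-y_j)|\psi_j|^2\Big)\ge\frac{4\pi a'}N|\alpha_j|^2 .
\]
Because $v$ is radial, $\int_{B_j}v_N(\cdot-y_j)|\psi|^2\ge\int_{B_j}v_N(\cdot-y_j)|\psi_j|^2$. By the orthogonality of the gradients we conclude that
\begin{equation}\label{eq:split}
\|\nabla\psi\|^2+\frac12\sum_j\int v_N(\cdot-y_j)|\psi|^2\ge\|\nabla\tilde\psi\|^2+\frac{4\pi a'}N\sum_j|\alpha_j|^2 .
\end{equation}

Consider the first term on the right. By \eqref{eq:gap}, $-\Delta\ge A:=\lambda+\kappa q-W-\frac14x^2+\frac32$. On $L^2(B(4R))$ the quadratic form of $A$ is bounded by $CR^2$. Hence \eqref{eq:poincare} implies
\begin{equation}\label{eq:first}
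\|\nabla\tilde\psi\|^2\ge\langle\tilde\psi,A\tilde\psi\rangle\ge\langle\psi,A\psi\rangle-CR^2r\|\psi\|_{H^1}^2 .
\end{equation}

For the second term let $U=4\pi a'N^{-1}\sum_j\eta_r(\cdot-y_j)$. As the balls are disjoint, $0\le U\le3a/(Nr^3)=3aN^{1/8}$. From $|\alpha_j|^2\ge|\psi|^2-2|\psi||\psi-\alpha_j|$ and \eqref{eq:poincare} we get
\begin{equation}\label{eq:second}
\frac{4\pi a'}N\sum_j|\alpha_j|^2=\sum_j\int_{B_j}U|\alpha_j|^2\ge\int U|\psi|^2-CN^{1/8}r\|\psi\|_{H^1}^2 .
\end{equation}
The even probability density $\sigma=\eta_r*\eta_\ell*\eta_\ell$ vanishes outside $B(3\ell)$, so that
\[
\big\||\psi|^2-\sigma*|\psi|^2\big\|_1\le3\ell\,\big\|\nabla|\psi|^2\big\|_1\le3\ell\|\psi\|_{H^1}^2 .
\]
Consequently,
\begin{equation}\label{eq:third}
\int U|\psi|^2\ge\int(U*\sigma)|\psi|^2-CN^{1/8}\ell\|\psi\|_{H^1}^2 ,
\end{equation}
and $U*\sigma=4\pi a'N^{-1}\sum_jw(\cdot-y_j)$. Each of $R^2r$, $N^{1/8}r$ and $N^{1/8}\ell$ is at most $N^{-1/8}$, so \eqref{eq:split}--\eqref{eq:third} prove the claim.
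\end{proof}

\begin{proposition}\label{prop:mf}
We have
\begin{equation}\label{eq:mf}
K+\tr[V\Gamma]\ge\lambda\tr[\chi^2\gamma]+\kappa\tr[\chi q\chi\gamma]-cN-o(N).
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta_j(x_1,\dots,x_N)$ equal $1$ if $|x_j-x_l|\ge2r$ for all $l\ne j$, and $0$ otherwise. Take an eigenfunction $\Psi$ of $\Gamma$ with nonzero eigenvalue. Fix an index $i$ and all variables except $x_i$, and regard $\psi=\chi(x_i)\Psi$ as a function of $x_i$.

We apply Lemma~\ref{lem:dyson} to $\psi$. As scatterers we take those $x_j$, $j\ne i$, whose distance from every $x_l$ with $l\ne i,j$ is at least $2r$. This set does not depend on $x_i$, and it contains every $x_j$ with $j\neq i$ and $\theta_j=1$. We then integrate over the fixed variables, sum over $i$, and average over $\Psi$. The terms $\|\psi\|_{H^1}^2$ add up to at most $K+\frac52N$, which is $O(N)$ by Lemma~\ref{lem:local}. Since $v,w\ge0$ and $\chi\le1$, we obtain
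\begin{equation}\label{eq:mf1}
K+\tr[V\Gamma]\ge\tr[\chi(\lambda+\kappa q-W)\chi\gamma]+\tr[Y\Gamma]-O(N^{7/8}),
\end{equation}
where
\[
Y=\frac{4\pi a'}N\sum_{i\ne j}\tau_i\tau_j\,w(x_i-x_j),\qquad \tau_i=\chi(x_i)^2\theta_i\in[0,1].
\]

The Fourier transform of $w$ is nonnegative, so $\iint w(x-y)\,d\nu(x)\,d\nu(y)\ge0$ for the signed measure $\nu=\sum_i\tau_i\delta_{x_i}-Nsu^2dx$. We expand the square and use $\int u^2(w*u^2)\le\int u^4$ to find
\[
Y\ge8\pi a's\sum_i\tau_i\,(w*u^2)(x_i)-cN-4\pi a\,w(0).
\]
Recall that $a'\to a$ and $w(0)=o(N)$, and note that $w*u^2\to u^2$ uniformly. Hence, uniformly in the positions,
\begin{equation}\label{eq:mf2}
Y\ge\sum_i\chi(x_i)^2W(x_i)-\|W\|_\infty\sum_i\chi(x_i)^2(1-\theta_i)-cN-o(N).
\end{equation}
The first sum cancels the term containing $W$ in \eqref{eq:mf1}.

It remains to bound the second sum. With the other variables fixed, the set of $x_i$ where $\theta_i=0$ has measure at most $CNr^3$. For $\psi$ as above, the inequalities of H\"older and Sobolev therefore give
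\[
\int(1-\theta_i)|\psi|^2\,dx_i\lesssim(Nr^3)^{2/3}\|\nabla\psi\|^2=N^{-1/12}\|\nabla\psi\|^2 .
\]
Integrating and summing as before, we see that the second sum in \eqref{eq:mf2} has expectation $O(N^{11/12})$.
\end{proof}

\subsection{The thermal cloud}

Let $P$ be the spectral projection of $h$ for the interval $[0,R]$, and let $Q=1-P$.

\begin{lemma}\label{lem:cloud}
We have $\|\gamma_{\rm th}\|\le T$, $\|Q\gamma Q-\gamma_{\rm th}\|_1=o(N)$ and $\tr[P\gamma]=N_0+o(N)$.
\end{lemma}

\begin{proof}
Let $A=QAQ$ be self-adjoint with $\|A\|\le R/2$. Then $h-\mu-A\ge h/2-\mu>0$. By Taylor's formula, $e^{tA}\le1+tA+t^2R^2e^{tR/2}Q$ for $t>0$. Moreover,
\[
e^{tR/2}\tr[Qe^{-t(h-\mu)}]\le\tr[Qe^{-th/2}]\le(1-e^{-t/2})^{-3}-1\lesssim t^{-3}.
\]
With $\gamma_\mu=\sum_{t\in\beta\mathbb N}e^{-t(h-\mu)}$, the Golden-Thompson inequality thus gives
\[
\Omega(h-\mu)-\Omega(h-\mu-A)\le\sum_{t\in\beta\mathbb N}\frac1t\tr\big[(e^{tA}-1)e^{-t(h-\mu)}\big]\le\tr[A\gamma_\mu]+CR^2T^2 .
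\]
We subtract \eqref{eq:Gibbs} with $k=h-\mu-A$ from \eqref{eq:almost} and find
\[
\tr[A(\gamma-\gamma_\mu)]\le D+CT\ln N+CR^2T^2\lesssim N.
\]
Taking the supremum over $A$ yields $\|Q(\gamma-\gamma_\mu)Q\|_1\lesssim N/R$.

This argument uses only the bound on $D$. It therefore applies also to the Gibbs state of the ideal gas, for which $D=0$. By the triangle inequality, $\|Q(\gamma-\gamma_0)Q\|_1=o(N)$.

Finally, $\gamma_{\rm th}=\sum_{j\ge1}\E[n_j]\proj{\varphi_j}$ has norm at most $T$ by \eqref{eq:moments}. Hence
\[
\|Q\gamma_0Q-\gamma_{\rm th}\|_1\le T\tr P\lesssim TR^3=o(N).
\]
This proves the first two claims. The third follows from the second by taking traces.
\end{proof}

\subsection{The final estimate for the lower bound}

Since $(1-\chi)^2\le x^2/R^2\le(4h+6)/R^2$, we have $\|(1-\chi)P\|^2\lesssim R^{-1}$, and thus $\|\chi P\chi-P\|\to0$. Lemma~\ref{lem:cloud} then shows that
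\begin{equation}\label{eq:mass}
\tr[\chi^2\gamma]\ge\tr[\chi P\chi\gamma]=N_0+o(N).
\end{equation}
We combine \eqref{eq:D}, Lemma~\ref{lem:local}, Proposition~\ref{prop:mf} and \eqref{eq:mass}. As $\lambda\ge0$, this gives
\begin{equation}\label{eq:lower}
\mathcal F(\Gamma)\ge F_0+(\lambda s-c)N+\kappa\tr[\chi q\chi\gamma]-o(N).
\end{equation}
The term containing $\kappa$ is nonnegative. For the Gibbs state, \eqref{eq:lower} together with \eqref{eq:upper} and \eqref{eq:GPlimit} therefore proves \eqref{eq:main1}.

\section{Proof of the asymptotics of the one-particle density matrix}\label{sec:dm}

Let $\Gamma$ satisfy \eqref{eq:approx}. Then all results of Section~\ref{sec:lower} apply, and \eqref{eq:lower} shows that $\tr[\chi q\chi\gamma]=o(N)$. By \eqref{eq:mass},
\[
\langle\chi u,\gamma\chi u\rangle=\tr[\chi^2\gamma]-\tr[\chi q\chi\gamma]\ge N_0-o(N).
\]
Let $p\le P$ be the orthogonal projection onto the span of $Pu$. Both $\chi u$ and $Pu$ converge to $u$ in $L^2$, and $\|\gamma\|\le N$. Hence $\tr[p\gamma]\ge N_0-o(N)$. On the other hand, $\tr[P\gamma]=N_0+o(N)$ by Lemma~\ref{lem:cloud}. It follows that
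\begin{equation}\label{eq:blocks}
\big\|p\gamma p-N_0\proj u\big\|_1=o(N),\qquad\tr[(P-p)\gamma]=o(N).
\end{equation}
By the Cauchy-Schwarz inequality,
\[
\|\gamma-(p+Q)\gamma(p+Q)\|_1\le2\|(P-p)\gamma\|_1\le2N^{1/2}\big(\tr[(P-p)\gamma]\big)^{1/2}=o(N).
\]
Lemma~\ref{lem:cloud} also gives $\|Q\gamma Q\|\le T+o(N)$. Since $p$ has rank one,
\[
\|p\gamma Q\|_1=\|p\gamma Q\|\le N^{1/2}\|Q\gamma Q\|^{1/2}=o(N).
\]
Thus $\|\gamma-p\gamma p-Q\gamma Q\|_1=o(N)$. In view of \eqref{eq:blocks}, Lemma~\ref{lem:cloud} and \eqref{eq:GPlimit}, this is \eqref{eq:main2}. Eq.~\eqref{eq:main3} follows because $\|\gamma_{\rm th}\|\le T=o(N)$. Theorem~\ref{thm:main} is proved. \qed

\appendix
\section{Some properties of the ideal Bose gas}\label{sec:ideal}

All we need follows from the log-concavity of the canonical partition function in the particle number. This property is known from \cite{LPZ,Suto}, and the negative correlation of the occupation numbers is due to S\"ut\H{o} \cite{Suto}. We include the proofs. Probabilities and averages refer to \eqref{eq:pn}.

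\begin{lemma}\label{lem:ideal}
For $j\ge1$ and $i\ne j$ we have
\begin{equation}\label{eq:moments}
\E[n_j]\le\frac1{e^{\beta e_j}-1}\le T,\qquad \E[n_in_j]\le\E[n_i]\,\E[n_j],\qquad \E[n_j(n_j-1)]\le2\,\E[n_j]^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:var}
0\le\E[n_0^2]-N_0^2\le(1+T)N,
\end{equation}
and there is a $\mu<0$, depending on $N$ and $\beta$, such that
\begin{equation}\label{eq:ensembles}
F_0\le\mu N+\Omega(h-\mu)+T\big(1+\ln(N+1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_M$ be the partition function of $M$ ideal bosons, with $Z_0=1$ and $Z_M=0$ for $M<0$. It is nondecreasing in $M$ because $e_0=0$.

We claim that $Z_{M+1}/Z_M$ is nonincreasing for $M\ge0$. If only the level $e_0$ is present, then $Z_M=1$ for $M\ge0$ and the claim holds. Adding a level with Boltzmann weight $x$ replaces $Z_M$ by $Z'_M=\sum_{k\ge0}x^kZ_{M-k}=Z_M+xZ'_{M-1}$. This preserves the claim, since
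\[
(Z'_M)^2-Z'_{M+1}Z'_{M-1}=Z_MZ'_M-Z_{M+1}Z'_{M-1}=\sum_{k\ge0}x^k\big(Z_MZ_{M-k}-Z_{M+1}Z_{M-k-1}\big)\ge0 .
\]
The claim follows by adding the levels one at a time and passing to the limit. In particular, $Z_{N-k-l}Z_N\le Z_{N-k}Z_{N-l}$ for $k,l\ge0$.

For $i\neq j$, removing particles from the levels in question gives
\[
\Prob(n_j\ge l)=e^{-\beta le_j}\frac{Z_{N-l}}{Z_N},\qquad
\Prob(n_i\ge k,\,n_j\ge l)=e^{-\beta(ke_i+le_j)}\frac{Z_{N-k-l}}{Z_N}.
\]
Hence $\Prob(n_j\ge l)\le e^{-\beta le_j}$, and
\begin{align*}
\Prob(n_i\ge k,\,n_j\ge l)&\le\Prob(n_i\ge k)\,\Prob(n_j\ge l),\\
\Prob(n_j\ge k+l)&\le\Prob(n_j\ge k)\,\Prob(n_j\ge l).
\end{align*}
Summing over $k,l\ge1$ and using $e_j\ge1$ proves \eqref{eq:moments}. Since $n_0=N-\sum_{j\ge1}n_j$, these bounds show that the variance of $n_0$ is at most $\sum_{j\ge1}\E[n_j](1+\E[n_j])\le(1+T)N$. This is \eqref{eq:var}.

Finally, let $z=Z_{N-1}/Z_N\le1$. By the claim, $Z_Mz^M$ is largest at $M=N$. Define $\mu<0$ by $e^{\beta\mu}=ze^{-1/N}$. Then
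\[
e^{-\beta\Omega(h-\mu)}=\sum_{M\ge0}Z_Mz^Me^{-M/N}\le(N+1)Z_Nz^N=e\,(N+1)\,e^{-\beta(F_0-\mu N)},
\]
which is \eqref{eq:ensembles}.
\end{proof}

\end{document}
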